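\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{spc}{Special Case}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\re}{Re}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\on}{^{\otimes n}}
\newcommand{\nm}[1]{\left\lVert#1\right\rVert}
\newcommand{\FCC}{F_{\mathrm{CC}}}
\newcommand{\FCSC}{F_{\mathrm{CSC}}}
\allowdisplaybreaks

\begin{document}
\title{Covert Capacity and Strong Converse Exponent of Quantum State-Dependent Channels With Entanglement Assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider covert communication over an arbitrary finite-dimensional quantum channel whose state is entangled with the transmitter, when the legitimate terminals also share entanglement. We give a single-letter formula for the covert capacity and prove an exponential strong converse. We then determine, at every rate, the exact exponent with which the fidelity to ideal covert communication decays. The capacity and the exponent are unchanged if the message must be secret or if noiseless quantum feedback is available. Without the warden, the results give the strong converse and its exact exponent for the entanglement-assisted quantum Gel'fand--Pinsker channel. The capacity of that channel was found by Dupuis in 2008, and to our knowledge its strong converse has remained open. The main tool is a R\'enyi chain rule whose leading term is a von Neumann entropy gain and whose remainder does not depend on the dimension of the side information. For unassisted codes, our formula is a strong converse bound that need not be achievable.
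\end{abstract}

\section{Introduction}
A covert code must deliver a message while a warden remains unable to tell that the channel is in use. Over most memoryless channels this limits the throughput to the order of $\sqrt n$ bits in $n$ uses \cite{Bash,Bloch,Wang}. Positive rates become possible when the transmitter has channel state information (CSI) \cite{Lee,Keyless}. ZivariFard, Chou, and Wang \cite{ZCW} extended this phenomenon to quantum channels whose state is entangled with the transmitter, and positive rates without CSI are studied in \cite{ZWA}. For quantum channels, both works give achievable rates without a converse. Entanglement-assisted covert communication has been studied for particular channels in the zero-rate regime \cite{Gagatsos,Zlotnick}.

The converse theory of quantum channels with CSI is incomplete even without a warden. The classical capacity is due to Gel'fand and Pinsker \cite{GP}. Tyagi and Narayan proved its strong converse \cite{TN}, and Oohama proved an exponential bound \cite{Oohama}. For quantum channels with entangled CSI, Dupuis \cite{Dupuis} showed that the entanglement-assisted capacity is $\sup[I(U;B)-I(U;S)]$, with a quantum auxiliary system $U$; see also \cite{Pereg}. His converse applies to vanishing error. One-shot bounds appear in \cite{AJW,AJW2}, but we know of no result that excludes higher rates at a fixed error probability. By contrast, for assisted channels without state, the strong converse \cite{GW}, its extension to feedback \cite{CMW}, and its exact exponent \cite{LY} are all known.

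In this paper, we solve the assisted problem with a warden present. The covert capacity is Dupuis's expression restricted to inputs that reproduce the warden's innocent state (Theorem~\ref{thm:capacity}). Above this rate, the error probability and half the warden's trace-norm distance cannot sum to less than $1-e^{-cn}$. We also find the exact strong converse exponent (Theorem~\ref{thm:exponent}). Both results hold for covert communication and for covert secure communication, with or without quantum feedback. As in Dupuis's formula, the auxiliary systems have finite but unrestricted dimension.

The difficulty is that the channel consumes its state. The systems $S$ and $B$ never coexist, so there is no joint distribution to which the classical arguments could be applied. Dupuis's converse instead replaces $S_i$ by $B_i$ one use at a time, with all other systems serving as side information. An exponential bound needs a R\'enyi version of this step that is accurate uniformly in the dimension of the side information. Theorem~\ref{thm:chain} provides it. The proof applies the uniform smoothness of Schatten norms \cite{BCL} to an analytic family of vectors. Dividing such a family by its parameter is an idea of Rochberg and Weiss \cite{RW}, and the link between entropies and derivatives of completely bounded norms goes back to \cite{DJKR}. For the matching achievability bound, we use a fixed-point argument to find an optimizer whose marginals are compatible with the channel state. Achievability below capacity is a direct adaptation of \cite{AJW}.

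Several related strong converses have been proved recently. The classical and quantum capacities of channels without state are treated in \cite{CT,BT}, and the private capacity in \cite{CHT}, whose fidelity criterion is similar to ours. The arguments of \cite{CT,BT} pass to a modified channel input. Here such a modification may change the marginal on $S^n$, which the transmitter cannot control. The regularized R\'enyi divergence of channels was shown to be continuous at order one in \cite{GJL,WY,SS}. The associated chain rule \cite{FF} involves the divergence of the entire input, whereas we may use only the part on $S$. Generalized entropy accumulation \cite{GEAT} assumes a non-signalling condition, which Theorem~\ref{thm:chain} does not.

\textit{Notation:} Hilbert spaces are finite-dimensional and logarithms are natural. System $X$ has dimension $d_X$ and maximally mixed state $\pi_X$. The Schatten norms are $\nm{\cdot}_p$. For $x,y\ge0$, the fidelity is $\F(x,y)=\lVert\sqrt x\sqrt y\rVert_1$. It is concave, is monotone in each argument, and bounds the overlap of any two purifications. For $s\in(0,1)$ we always write
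\[
\alpha=\frac1{1-s},\qquad q=\frac2{1-s},\qquad q'=\frac2{1+s}.
\]
The sandwiched R\'enyi divergence is $D_\alpha(x\|y)=\frac1s\ln\lVert y^{-s/2}xy^{-s/2}\rVert_\alpha$, with value $+\infty$ unless $x$ is supported on the support of $y$. We do not normalize $x$. This divergence is additive on tensor products and does not increase under channels \cite{Beigi}. For a state $x$, it tends to the relative entropy $D(x\|y)$ as $s\to0$.

\section{Problem Statement}
\subsection{Finite-Blocklength Regime}
We use the channel model of \cite{ZCW}. The channel $\calN_{AS\to BE}$ takes the transmitter's input $A$ and a state $S$. It gives $B$ to the receiver and $E$ to the warden. The state is $\rho$, and the transmitter holds its purification $\bar S$. We restrict $S$ to the support of $\rho$, so that $\rho>0$. When idle, the transmitter sends a fixed state $\phi_0$, and the warden sees $\rho_0=\Tr_B\calN(\phi_0\otimes\rho)$. For an operator on $ZAS$, marginals and entropies involving $B$ or $E$ refer to its image under $\calN$.

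\begin{definition}
An $(\sM,n)$ code consists of:
\begin{itemize}
\item a state on $\bar TT_0$, independent of the CSI and of the uniform message $M\in[1:\sM]$, with $\bar T$ held by the transmitter and $T_0$ by the receiver;
\item an encoding channel $\bar S^n\bar T\to A^n$ for each message $m$;
\item a decoding measurement $\{\Lambda_m\}$ on $B^nT_0$.
\end{itemize}
\end{definition}

\begin{definition}
In an $(\sM,n)$ feedback code, the channel is used sequentially. Before use $i$, the transmitter applies an $m$-dependent channel to everything it holds, producing $A_i$ and a memory. After use $i$, the receiver applies a channel to $B_iT_{i-1}$. This produces a memory $T_i$ and a system that is delivered noiselessly and privately to the transmitter. The decoding measurement acts on $T_n$.
\end{definition}

Every code is a feedback code. Shared entanglement supplies secret key at any rate, so the key rate studied in \cite{ZCW} is unconstrained here and we omit it. Let $P_e$ be the average error probability and $\hat\rho_{ME^n}$ the joint state of the message and the warden. The two security metrics are
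\[
\delta_{\mathrm{CC}}=\nm{\hat\rho_{E^n}-\rho_0\on}_1,\qquad
\delta_{\mathrm{CSC}}=\nm{\hat\rho_{ME^n}-\pi_M\otimes\rho_0\on}_1\ge\delta_{\mathrm{CC}}.
\]
The first measures covertness, and the second measures covertness together with secrecy.

To measure reliability and covertness jointly, let $x_m$ be the warden's subnormalized state on the event that $m$ is decoded, given that $m$ was sent. With $\bar x=\frac1\sM\sum_mx_m$, define
\[
\FCC=\F(\bar x,\rho_0\on),\qquad \FCSC=\frac1\sM\sum_m\F(x_m,\rho_0\on)\le\FCC.
\]
We have $\Tr\bar x=1-P_e$ and $\lVert\bar x-\rho_0\on\rVert_1\le P_e+\delta_{\mathrm{CC}}$. The Powers--St\o rmer inequality $\Tr x+\Tr y-2\F(x,y)\le\nm{x-y}_1$ therefore gives
\begin{equation}\label{eq:fid}
\FCC\ge1-P_e-\tfrac12\delta_{\mathrm{CC}}.
\end{equation}

We will use the following form of Uhlmann's theorem. Suppose that the receiver holds $Z$ in a state $\xi$ and the transmitter holds its purification. Then, for every state $\Omega_{ZA^nS^n}$, some encoder produces a state whose fidelity with $\Omega$ is at least $\F(\Omega_{ZS^n},\xi\otimes\rho\on)$.

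\subsection{Asymptotic Regime}
\begin{definition}
A rate $R$ is achievable under either metric if there are $(\lceil e^{nR}\rceil,n)$ codes for which $P_e$ and that metric tend to zero. The covert capacity is the supremum of the achievable rates.
\end{definition}
\begin{definition}
The strong converse exponent for $F\in\{\FCC,\FCSC\}$ is $\lim_n-\frac1n\ln\sup F^2$. The supremum is over $(\lceil e^{nR}\rceil,n)$ codes, or over feedback codes of that size.
\end{definition}

\subsection{Special Case: No Warden}
If $E$ is trivial, the model is the quantum Gel'fand--Pinsker channel of \cite{Dupuis}. In that case $\FCC^2=1-P_e$, so the exponent describes the probability of correct decoding.

\section{Covert Capacity and Strong Converse}
We first prove the chain rule and a converse valid at every blocklength. We then identify the capacity.

\subsection{One-Shot Results}
A \emph{weight} is a triple $w=(\sigma,\tau,\kappa)$ of positive definite operators on $B$, $S$, and $E$, with $\Tr\sigma=1$. Put $\calN_s(\cdot)=\Tr_E[\kappa^s\calN(\cdot)]$, which is completely positive. Define
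\begin{align}
G_s(w)&=\sup_{\omega}\big\{D_\alpha(\calN_s(\omega)\|\bbI_Z\otimes\sigma)-D_\alpha(\omega_{ZS}\|\bbI_Z\otimes\tau)\big\},\label{eq:Gs}\\
G_0(w)&=\sup_{\omega}\big\{H(S|Z)-H(B|Z)-\Tr\omega_B\ln\sigma+\Tr\omega_S\ln\tau+\Tr\omega_E\ln\kappa\big\},\label{eq:G0}
\end{align}
where the suprema are over all systems $Z$ and all states $\omega_{ZAS}$.

\begin{theorem}[Dimension-Free Chain Rule]\label{thm:chain}
For every weight $w$, every $s\in(0,1)$, every nonzero $\omega_{ZAS}\ge0$, and every $\xi_Z\ge0$,
\begin{equation}\label{eq:chain}
D_\alpha(\calN_s(\omega)\|\xi\otimes\sigma)\le D_\alpha(\omega_{ZS}\|\xi\otimes\tau)+G_s(w).
\end{equation}
Let $\lambda=\max\{2,\ \ln(d_Sd_B)+\frac12(\nm{\ln\sigma}_\infty+\nm{\ln\tau}_\infty+\nm{\ln\kappa}_\infty)\}$. If $s\le1/\lambda$, then
\begin{equation}\label{eq:uniform}
G_s(w)\le G_0(w)+112\lambda^2s.
\end{equation}
\end{theorem}

The substance of the theorem is \eqref{eq:uniform}. Its proof connects an arbitrary input analytically to a unit vector. The first-order term at that vector is an entropy gain, and uniform smoothness controls the remainder.

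\begin{proof}
If $\omega_Z$ is not supported on the support of $\xi$, then \eqref{eq:chain} is trivial. Otherwise, apply \eqref{eq:Gs} to the normalization of $\xi^{-s/2}\omega\xi^{-s/2}$. Normalizing shifts both divergences equally, so \eqref{eq:chain} follows. We turn to \eqref{eq:uniform}.

\subsubsection*{Schatten Norms}
Fix a Stinespring isometry $V:SA\to BEE'$ of $\calN$. For ancillas $Z$ and $Q$, regard a vector in $(ZS)\otimes(AQ)$ as a matrix with rows indexed by $ZS$. Regard a vector in $(ZB)\otimes(EE'Q)$ as a matrix with rows indexed by $ZB$. The $p$-norm of such a vector is the $\ell_p$ norm of its Schmidt coefficients. For a linear map $L:SA\to BEE'$, let
\[
\nm L_{(p)}=\sup_{Z,Q,\,Y\ne0}\nm{LY}_p/\nm Y_p .
\]
An operator acting on one side of the cut increases a $p$-norm by at most its operator norm. Expanding $L=\sum_{b,j}|b\rangle_B\langle j|_S\otimes L_{bj}$ thus gives $\nm L_{(p)}\le d_Sd_B\nm L_\infty$. In particular, $\nm L_{(p)}$ is finite and continuous in $L$.

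For complex $z$, let $L_z=(\sigma^{-z/2}\otimes\kappa^{z/2})V\tau^{z/2}$. If $\psi$ purifies $\omega$ and $Y=\tau^{-s/2}\psi$, the two divergences in \eqref{eq:Gs} are $\frac2s\ln\nm{L_sY}_q$ and $\frac2s\ln\nm Y_q$. Hence
\begin{equation}\label{eq:norm}
e^{sG_s(w)}=\nm{L_s}_{(q)}^2 .
\end{equation}

Let $p(z)=2/(1-\re z)$ for $|\re z|\le1$. We use two standard facts.
\begin{itemize}
\item If a matrix-valued function $\Phi$ is analytic and bounded on a closed vertical strip within $|\re z|\le1$, then $\ln\sup_{\re z=x}\nm{\Phi(z)}_{p(z)}$ is convex in $x$. The Riesz--Thorin theorem for Schatten norms is a consequence; see \cite{Beigi}.
\item For $q\ge2$, the inequality of Ball, Carlen, and Lieb \cite{BCL} gives
\begin{equation}\label{eq:BCL}
\nm{X+X'}_q^2+\nm{X-X'}_q^2\le2\nm X_q^2+2(q-1)\nm{X'}_q^2.
\end{equation}
\end{itemize}
Since $\nm V_{(2)}=1$ and $\nm V_{(1)},\nm V_{(\infty)}\le d_Sd_B$, interpolation gives $\nm V_{(p(z))}\le(d_Sd_B)^{|\re z|}$. Consequently,
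\begin{equation}\label{eq:strip}
\nm{L_z}_{(p(z))}\le e^{\lambda|\re z|}.
\end{equation}

\subsubsection*{Analytic Families}
Let $\nm Y_q=1$. Write its Schmidt decomposition as $Y=\sum_kp_k^{(1-s)/2}a_k\otimes b_k$, where $p_k>0$ and $\sum_kp_k=1$. Set
\[
f(z)=\sum_kp_k^{(1-z)/2}a_k\otimes b_k,\qquad \psi=f(0).
\]
Then $f(s)=Y$, and $\psi$ is a unit vector. Write $V\psi=\sum_lr_l^{1/2}c_l\otimes d_l$ in Schmidt form with $r_l>0$, and set
\[
g(z)=\sum_lr_l^{(1-z)/2}c_l\otimes d_l,\qquad
\ell_z(X)=\sum_lr_l^{(1+z)/2}\langle c_l\otimes d_l,X\rangle .
\]
Both $f(z)$ and $g(z)$ have unit $p(z)$-norm. Also $\ell_z(g(z))=1$, and H\"older's inequality gives $|\ell_z(X)|\le\nm X_{p(z)}$.

Since $L_0f(0)=g(0)$, the function
\[
\Delta(z)=\frac{L_zf(z)-g(z)}z
\]
is entire, and it is bounded on vertical strips. On the lines $\re z=\pm1/\lambda$, \eqref{eq:strip} gives $\nm{\Delta(z)}_{p(z)}\le(e+1)\lambda\le4\lambda$. By interpolation, the same bound holds between the lines. Thus $h(z)=\ell_z(\Delta(z))$ is bounded by $4\lambda$ on the disc $|z|\le1/\lambda$, and the Schwarz lemma gives
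\begin{equation}\label{eq:schwarz}
|h(s)-h(0)|\le8\lambda^2s.
\end{equation}

\subsubsection*{First-Order Term}
We have $h(0)=\langle V\psi,\,L_0'\psi+Vf'(0)-g'(0)\rangle$. Let $\omega$ be the marginal of $\psi$ on $ZAS$. Direct differentiation gives
\begin{gather*}
2\langle\psi,f'(0)\rangle=H(ZS),\qquad 2\langle V\psi,g'(0)\rangle=H(ZB),\\
2\langle V\psi,L_0'\psi\rangle=-\Tr\omega_B\ln\sigma+\Tr\omega_S\ln\tau+\Tr\omega_E\ln\kappa .
\end{gather*}
Hence $h(0)$ is real and $2h(0)\le G_0(w)$.

\subsubsection*{Remainder}
Using $L_sY=g(s)+s\Delta(s)$, we obtain
\begin{align*}
\nm{L_sY}_q^2
&\overset{(a)}\le2+96\lambda^2s^2-\nm{g(s)-s\Delta(s)}_q^2\\
&\overset{(b)}\le1+2s\re h(s)+96\lambda^2s^2\\
&\overset{(c)}\le1+sG_0(w)+112\lambda^2s^2,
\end{align*}
where
\begin{itemize}
\item[$(a)$] uses \eqref{eq:BCL}, with $q\le4$ and $\nm{\Delta(s)}_q\le4\lambda$;
\item[$(b)$] uses $\nm X_q^2\ge2\nm X_q-1\ge2\re\ell_s(X)-1$;
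\item[$(c)$] uses \eqref{eq:schwarz} and $2h(0)\le G_0(w)$.
\end{itemize}
Taking the supremum over $Y$ and using \eqref{eq:norm} and $1+x\le e^x$ proves \eqref{eq:uniform}.
\end{proof}

We define the R\'enyi covert capacity by the single-letter expression
\begin{equation}\label{eq:Cs}
C_s=\inf_w\Big\{G_s(w)+D_\alpha(\rho\|\tau)+\frac1s\ln\Tr[\rho_0\kappa^{-s}]\Big\}.
\end{equation}

\begin{theorem}[Finite-Blocklength Converse]\label{thm:finite}
Every $(\sM,n)$ feedback code satisfies, for all $s\in(0,1)$,
\begin{equation}\label{eq:finite}
\FCC^2\le\sM^{-s}e^{nsC_s}.
\end{equation}
\end{theorem}

The proof follows Dupuis's order of replacing states by outputs. The operator $\kappa$ incorporates the warden's observation.

\begin{proof}
Fix a weight $w$. Run the protocol with $\calN_s$ in place of $\calN$, keeping a classical copy of $M$. Let $\omega^{(i)}$ be the resulting positive operator after round $i$. Let $\zeta_i$ be the state that $T_i$ would have if each $B_j$ were replaced by an independent copy of $\sigma$. It is obtained from the marginal $\zeta_0$ of $T_0$ by the receiver's operations alone, so it does not depend on the message. Set
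\[
J_i=D_\alpha\big(\omega^{(i)}_{MT_iS_{i+1}^n}\,\big\|\,\pi_M\otimes\zeta_i\otimes\tau^{\otimes(n-i)}\big).
\]
Initially, $J_0=nD_\alpha(\rho\|\tau)$.

In round $i$, the transmitter's operation does not change the marginal on $MT_{i-1}S_i^n$. Apply \eqref{eq:chain} with $Z=MT_{i-1}S_{i+1}^n$ and $\xi=\pi_M\otimes\zeta_{i-1}\otimes\tau^{\otimes(n-i)}$. Then apply data processing to the receiver's operation, discarding the feedback system. This gives $J_i\le J_{i-1}+G_s(w)$.

Finally, measure the test $\sum_m|m\rangle\langle m|\otimes\Lambda_m$. Its expectation is $1/\sM$ in $\pi_M\otimes\zeta_n$, and it is $\Tr[\bar x(\kappa^s)\on]$ in $\omega^{(n)}$. By data processing,
\[
\frac1s\ln\Tr[\bar x(\kappa^s)\on]+\ln\sM\le J_n\le n\big(G_s(w)+D_\alpha(\rho\|\tau)\big).
\]
The Cauchy--Schwarz inequality gives $\FCC^2\le\Tr[\bar x(\kappa^s)\on]\,(\Tr[\rho_0\kappa^{-s}])^n$. Combining the two bounds and minimizing over $w$ proves \eqref{eq:finite}.
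\end{proof}

\subsection{Asymptotic Results}
\begin{theorem}[Covert Capacity and Exponential Strong Converse]\label{thm:capacity}
Under either security metric, with or without feedback, the covert capacity is
\begin{equation}\label{eq:C}
C=\sup_{\omega_{UAS}:\ \omega_S=\rho,\ \omega_E=\rho_0}\big[I(U;B)-I(U;S)\big],
\end{equation}
where $U$ is a quantum system. Moreover, $C_s\ge C$ for all $s$, and $C_s\to C$ as $s\to0$. For every $R>C$, there is $c>0$ such that every feedback code with $\sM\ge e^{nR}$ satisfies
\begin{equation}\label{eq:sc}
P_e+\tfrac12\delta_{\mathrm{CC}}\ge1-e^{-cn}.
\end{equation}
\end{theorem}

In particular, no fixed tolerances with $P_e+\frac12\delta_{\mathrm{CC}}<1$ permit a rate above $C$. The proof uses the following dual form of \eqref{eq:C}, which is established in Appendix~\ref{app:dual}.

\begin{lemma}\label{lem:dual}
$C=\inf_w\{G_0(w)+D(\rho\|\tau)-\Tr\rho_0\ln\kappa\}$.
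\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
For the converse, fix $w$ and let $s\to0$. The last two terms in \eqref{eq:Cs} tend to $D(\rho\|\tau)$ and $-\Tr\rho_0\ln\kappa$. Theorem~\ref{thm:chain} and Lemma~\ref{lem:dual} then give $\limsup_{s\to0}C_s\le C$. For $R>C$, choose $s$ with $C_s<R$. Equations \eqref{eq:fid} and \eqref{eq:finite} give \eqref{eq:sc} with $c=s(R-C_s)/2$.

For achievability, take a feasible $\omega_{UAS}$ and a rate $R<I(U;B)-I(U;S)$. Choose $r>I(U;S)$ with $R+r<I(U;B)$. Let $\sM=\lceil e^{nR}\rceil$ and $K=\lceil e^{nr}\rceil$.

\subsubsection*{Shared State and Encoding}
The receiver holds $\sM K$ independent registers $U^n_{mj}$, each in the state $\omega_U\on$. The transmitter holds their purifications. For message $m$, define a target state $\Omega^m$ as follows. Choose $j\in[1:K]$ uniformly, put $U^n_{mj}A^nS^n$ in the state $\omega\on$, and leave the other registers independent.

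Since $r>I(U;S)$, the convex-split lemma \cite{ADJ,AJW} states that the marginal of $\Omega^m$ on $S^n$ and the receiver's registers approaches the product of its marginals in trace norm. By Uhlmann's theorem, the transmitter can produce $\Omega^m$ up to an $o(1)$ trace-norm error, uniformly in $m$.

\subsubsection*{Error and Covertness Analysis}
In the target state, $B^n$ is correlated with exactly one of the $\sM K$ registers. Since $R+r<I(U;B)$, position-based decoding \cite{AJW} identifies that register with vanishing error probability, and so recovers $m$. The marginal of $\Omega^m$ on $A^nS^n$ is exactly $\omega_{AS}\on$. The warden's target state is therefore $\rho_0\on$ for every $m$. Hence $P_e\to0$ and $\delta_{\mathrm{CSC}}\to0$.

These codes have $\FCC\to1$, so \eqref{eq:finite} gives $C_s\ge R$ for all positive $R<C$. The one-message code that sends $\phi_0\on$ gives $C_s\ge0$. Thus $C_s\ge C$, and $C_s\to C$.
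\end{proof}

\begin{corollary}\label{cor:sqrt}
Suppose that some positive definite state $\phi_{AS}$ has $\phi_S=\rho$ and $\phi_E=\rho_0$, which is always true without a warden. Fix $\eta>0$. Then all feedback codes with $P_e+\frac12\delta_{\mathrm{CC}}\le1-\eta$ satisfy $\ln\sM\le nC+O(\sqrt n)$.
\end{corollary}
Corollary~\ref{cor:sqrt} is proved in Appendix~\ref{app:sqrt}.

\begin{spc}[Comparing With \cite{Dupuis}]
When $E$ is trivial, \eqref{eq:C} is Dupuis's capacity. Theorem~\ref{thm:capacity} shows that the probability of correct decoding decays exponentially above it, even with quantum feedback. This is the quantum counterpart of \cite{TN,Oohama}.
\end{spc}

\begin{spc}[Comparing With \cite{ZCW}]
A code of \cite{ZCW} becomes a code in our sense once its key is discarded. Hence $R\le C$ on both capacity regions defined there, and \eqref{eq:sc} applies to those codes. The rate in \cite[Corollary~1]{ZCW} is \eqref{eq:C} with $U$ classical and the additional constraint $I(U;B)\ge I(U;E)$.
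\end{spc}

\section{The Strong Converse Exponent}
We now show that Theorem~\ref{thm:finite} is exponentially tight, even for secure codes without feedback.

\subsection{One-Shot Results}
\begin{theorem}[Code Construction]\label{thm:code}
Let $\Omega_{ZAS}\ge0$ and $0\le\Lambda_{ZB}\le\bbI$ satisfy
\begin{equation}\label{eq:flat}
\Omega_{ZS}\le a\,\bbI_Z\otimes\rho,\qquad \Omega_S\le\rho,\qquad \Tr_Z\Lambda\le b\,\bbI_B,
\end{equation}
where $a,b>0$ and $ab\le1$. Let $x=\Tr_{ZB}[\Lambda\calN(\Omega)]$ and $\sM=\lceil1/(ab)\rceil$. Then some $(\sM,1)$ code has
\[
\FCSC\ge\frac{\F(x,\rho_0)}t,\qquad t=8+\ln\big[(\sM+1)\lceil1/a\rceil d_Z\max\{d_S,d_B\}\big].
\]
\end{theorem}

The fidelities of interest are exponentially small, so an encoder that is only approximately correct does not suffice. We use operator inequalities to construct an exact one.

\begin{proof}
Tensor both $\Omega$ and $\Lambda$ with $|0\rangle\langle0|$ on an ancilla of dimension $\lceil1/a\rceil$, and absorb this ancilla into $Z$. This preserves \eqref{eq:flat} and $x$. The new dimension $d$ of $Z$ satisfies $ad\ge1$. Let $K=\lceil ad\rceil\le2ad$.

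\subsubsection*{Codebook Generation}
Draw independent uniform Heisenberg--Weyl unitaries $U_{mj}$ on $Z$, for $m\le\sM$ and $j\le K$. Averaging over such a unitary replaces $Z$ by $\pi_Z$. For each $m$, the operators
\[
a^{-1}\rho^{-1/2}U_{mj}\Omega_{ZS}U_{mj}^\dagger\rho^{-1/2},\qquad j\le K,
\]
lie between $0$ and $\bbI$, and their means sum to at most $\frac K{ad}\bbI\le2\bbI$. The operators $U_{mj}\Lambda U_{mj}^\dagger$ also lie between $0$ and $\bbI$. Their means, summed over $(m,j)$, are at most $\frac{\sM Kb}d\bbI\le4\bbI$.

We apply the matrix Chernoff bound \cite{AW,Tropp}. It states that a sum of independent $D\times D$ matrices between $0$ and $\bbI$, with mean at most $\mu\bbI$, has an eigenvalue above $t$ with probability at most $De^{(e-1)\mu-t}$. A union bound over the $\sM+1$ sums gives a codebook for which
\begin{equation}\label{eq:chernoff}
\sum_jU_{mj}\Omega_{ZS}U_{mj}^\dagger\le tad\,\pi_Z\otimes\rho\quad\text{for all }m,\qquad
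\sum_{m,j}U_{mj}\Lambda U_{mj}^\dagger\le t\,\bbI.
\end{equation}

\subsubsection*{Encoding and Decoding}
The terminals share a maximally entangled state, with $Z$ at the receiver. Let $\Omega^m=\frac1{tad}\sum_jU_{mj}\Omega U_{mj}^\dagger$. By \eqref{eq:chernoff},
\[
\Omega^m+\phi_0\otimes(\pi_Z\otimes\rho-\Omega^m_{ZS})
\]
is a state with marginal $\pi_Z\otimes\rho$. The transmitter can therefore produce it exactly. Also by \eqref{eq:chernoff}, there is a measurement with $\Lambda_m\ge\frac1t\sum_jU_{mj}\Lambda U_{mj}^\dagger$ for every $m$.

\subsubsection*{Fidelity Analysis}
Keep only the terms of $x_m$ in which the encoder and decoder use the same $j$. All omitted terms are positive semidefinite, so $x_m\ge\frac K{t^2ad}x\ge x/t^2$. Monotonicity of the fidelity completes the proof.
\end{proof}

\subsection{Asymptotic Results}
\begin{theorem}[Exact Strong Converse Exponent]\label{thm:exponent}
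For every $R\ge0$, for either fidelity, with or without feedback, the strong converse exponent exists and equals
\begin{equation}\label{eq:exponent}
\sE(R)=\sup_{0<s<1}s\,(R-C_s).
\end{equation}
It is positive if and only if $R>C$.
\end{theorem}

The next lemma converts the norm in \eqref{eq:norm} into operators to which Theorem~\ref{thm:code} applies. It is proved in Appendix~\ref{app:flat}.

\begin{lemma}\label{lem:flat}
Fix $s,\epsilon\in(0,1)$. There are a system $Z$ and a polynomial $N(n)$ with the following property. For every $n$, some $\Omega_{Z^nA^nS^n}\ge0$ and $0\le\Lambda_{Z^nB^n}\le\bbI$ satisfy \eqref{eq:flat} for $\rho\on$, with $|\ln a|+|\ln b|=O(n)$. Moreover, $x=\Tr_{Z^nB^n}[\Lambda\calN\on(\Omega)]$ satisfies
\begin{equation}\label{eq:flatfid}
\F(x,\rho_0\on)^2\ge(ab)^s\,e^{nsC_s}(1-\epsilon)^{4n}/N(n)^2 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
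Theorem~\ref{thm:finite} gives the lower bound on the exponent for $\FCC$ with feedback. It remains to prove the upper bound for $\FCSC$ without feedback. Let $P(n,\sM)$ be the supremum of $\FCSC^2$ over $(\sM,n)$ codes. It has three properties:
\begin{itemize}
\item $P(n,\sM)\ge1/\sM$, by sending $\phi_0\on$ and guessing uniformly;
\item $P(n,\sM)$ is nonincreasing in $\sM$, by deleting the worst messages;
\item $P(n+n',\sM\sM')\ge P(n,\sM)P(n',\sM')$, by concatenating codes.
\end{itemize}
By Fekete's lemma, $-\frac1n\ln P(n,\lceil e^{nR}\rceil)$ converges to its infimum over $n$, which we denote by $\mathsf e(R)$. The same properties show that $\mathsf e$ is nondecreasing and convex, with $0\le\mathsf e(R)\le R$. Let $\mathsf e^*(s)=\sup_{R\ge0}[sR-\mathsf e(R)]$. Theorem~\ref{thm:finite} gives $\mathsf e^*(s)\le sC_s<\infty$ for $s\in(0,1)$. We claim that equality holds.

Take the operators of Lemma~\ref{lem:flat}. If $ab\le1$, Theorem~\ref{thm:code} applied to $\calN\on$ gives $\sM_n\ge1/(ab)$ and $t=O(n)$ such that
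\begin{equation}\label{eq:legendre}
\sM_n^sP(n,\sM_n)\ge e^{nsC_s}(1-\epsilon)^{4n}/(tN(n))^2 .
\end{equation}
If $ab>1$, then \eqref{eq:legendre} holds with $\sM_n=t=1$, because the left side of \eqref{eq:flatfid} is at most one. With $R_n=\frac1n\ln\sM_n$, we therefore have
\[
\mathsf e^*(s)\ge sR_n-\mathsf e(R_n)\ge\tfrac1n\ln\big[\sM_n^sP(n,\sM_n)\big].
\]
Letting $n\to\infty$ and then $\epsilon\to0$ proves the claim.

At each $R\ge0$, the function $\mathsf e$ has a supporting line of slope $s_0\in[0,1]$. Thus $\mathsf e(R)=s_0R-\mathsf e^*(s_0)$. Convexity of $\mathsf e^*$ gives $\limsup\mathsf e^*(s)\le\mathsf e^*(s_0)$ as $s\to s_0$ within $(0,1)$. Hence $\mathsf e(R)\le\sup_{0<s<1}s(R-C_s)$, which proves \eqref{eq:exponent}. The final assertion follows from $C_s\ge C$ and $C_s\to C$.
\end{proof}

\begin{spc}[Quantum Messages]
Let $E$ be trivial. Teleportation and superdense coding identify the optimal entanglement fidelity for a $D$-dimensional quantum message with the optimal success probability for $D^2$ classical messages. Thus Dupuis's quantum capacity $C/2$ also has an exponential strong converse, with exact exponent $\sE(2R)$. When $S$ is trivial as well, the classical-message exponent is the one determined in \cite{LY}.
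\end{spc}

\section{Conclusions and Open Problems}
With entanglement assistance, covert communication over a quantum state-dependent channel has a sharp threshold. The threshold is \eqref{eq:C}, and the exact exponent above it is \eqref{eq:exponent}. Neither secrecy nor quantum feedback affects these quantities.

We have not proved a strong converse at the \emph{unassisted} capacity, which can be smaller than $C$. Our argument uses the other $n-1$ channel systems as quantum side information, and a single-letter unassisted scheme does not have this resource. For entangled CSI, that question remains open. The exact coefficient of $\sqrt n$ in Corollary~\ref{cor:sqrt} is also unknown.

\appendices
\section{Proof of Lemma~\ref{lem:dual}}\label{app:dual}
For a state $\phi_{AS}$, let $\gamma(\phi)$ be the supremum of $H(S|Z)-H(B|Z)$ over its extensions $\omega_{ZAS}$. This function is bounded. It is concave, because a classical flag can be included in $Z$.

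It is also continuous. Two nearby states have nearby purifications, and every extension of the first arises from a channel on the purifying system. Applying that channel to the second purification gives a nearby extension of the second state. The Alicki--Fannes--Winter inequality \cite{Winter} bounds the change in each conditional entropy independently of $d_Z$.

For a state $\sigma>0$ and Hermitian operators $X_S$ and $X_E$, define
\begin{equation}\label{eq:Psi}
\Psi(\phi;\sigma,X_S,X_E)=\gamma(\phi)-\Tr\phi_B\ln\sigma-H(\rho)+\Tr X_S(\phi_S-\rho)+\Tr X_E(\phi_E-\rho_0).
\end{equation}
With $\tau=e^{X_S}$ and $\kappa=e^{X_E}$, the maximum over $\phi$ is $G_0(w)+D(\rho\|\tau)-\Tr\rho_0\ln\kappa$.

For fixed $\phi$, the infimum over $(\sigma,X_S,X_E)$ is $-\infty$ unless $\phi_S=\rho$ and $\phi_E=\rho_0$. In that case it is $\gamma(\phi)+H(\phi_B)-H(\rho)$, which is the supremum of $I(Z;B)-I(Z;S)$ over extensions of $\phi$.

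The function $\Psi$ is continuous, concave in $\phi$ on a compact convex set, and convex in the other variables. Sion's minimax theorem \cite{Sion} exchanges the two optimizations and proves the lemma.\hfill$\square$

\section{Proof of Lemma~\ref{lem:flat}}\label{app:flat}
Let $\Gamma=e^{sC_s/2}\ge1$. For a triple $y=(\sigma,\tau,\nu)$ of positive definite \emph{states} on $B$, $S$, and $E$, define
\[
L(y)=\big(\sigma^{-s/2}\otimes\nu^{-1/2}\rho_0^{1/2}\big)\,V\,\rho^{1/2}\tau^{-1/q}.
\]

\subsection{A Lower Bound on the Norm}
We first show that $\nm{L(y)}_{(q)}\ge\Gamma$. For $\delta>0$, take the polar decompositions
\[
\rho^{1/2}\tau^{-1/q}=\tilde\tau^{s/2}U,\qquad \nu^{-1/2}(\rho_0+\delta\bbI)^{1/2}=U'\kappa^{s/2},
\]
where $\tilde\tau,\kappa>0$ and $U,U'$ are unitary. Then
\[
D_\alpha(\rho\|\tilde\tau)=\tfrac2s\ln\lVert U\tau^{1/q}\rVert_q=0,\qquad
\Tr[\rho_0\kappa^{-s}]\le\Tr\nu=1.
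\]
Hence $C_s\le G_s(\sigma,\tilde\tau,\kappa)$. The unitaries do not affect the norm in \eqref{eq:norm}. Letting $\delta\to0$ and using continuity of that norm proves the bound.

\subsection{Matching the Marginals}
Consider an input vector $Y$ with $\nm Y_q=1$ and an output-space vector $W$ with $\nm W_{q'}=1$. Let $\hat Y$ and $\hat W$ be the unit vectors obtained by raising their Schmidt coefficients to the powers $q/2$ and $q'/2$, respectively. Write $\mu(Y,W)=(\hat W_B,\hat Y_S,\hat W_E)$ for the indicated marginal states. We claim that some $y$, $Y$, and $W$ satisfy
\begin{equation}\label{eq:match}
|\langle W,L(y)Y\rangle|\ge(1-\epsilon)\Gamma,\qquad (1-\epsilon)\mu(Y,W)\le y\ \text{ in each component}.
\end{equation}

Let $\pi=(\pi_B,\pi_S,\pi_E)$, and let $\mathcal Y$ be the compact convex set of triples of states with $y\ge\epsilon\pi$. By Schatten duality, each $y\in\mathcal Y$ has a normalized pair $(Y,W)$ with $\re\langle W,L(y)Y\rangle>(1-\epsilon)\Gamma$. The same pair works in a neighborhood of $y$. Choose a finite subcover, with pairs $(Y_j,W_j)$, and a subordinate continuous partition of unity $\{\theta_j\}$.

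Taking direct sums of both ancillas, define
\[
Y(y)=\bigoplus_j\theta_j(y)^{1/q}Y_j,\qquad W(y)=\bigoplus_j\theta_j(y)^{1/q'}W_j.
\]
This pair is normalized and satisfies the first inequality in \eqref{eq:match} at $y$. Its marginals are $\sum_j\theta_j(y)\mu(Y_j,W_j)$. The continuous map
\[
y\mapsto(1-\epsilon)\sum_j\theta_j(y)\mu(Y_j,W_j)+\epsilon\pi
\]
sends $\mathcal Y$ into itself. By Brouwer's theorem it has a fixed point, at which \eqref{eq:match} holds. We now fix these $y$, $Y$, and $W$, independently of $n$.

\subsection{Selecting One Spectral Component}
As in the pinching method \cite{MO}, group equal Schmidt coefficients and equal eigenvalues:
\[
Y\on=\sum_pp^{1/q}Y_p,\qquad W\on=\sum_rr^{1/q'}W_r,\qquad \tau\on=\sum_vv\,\Pi_v,\qquad \sigma\on=\sum_uu\,\Pi'_u .
\]
Here all nonzero Schmidt coefficients of $Y_p$ and $W_r$ equal one. Each sum has polynomially many terms, and $p,r,v,u\in[e^{-O(n)},1]$.

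Let $P_r$ be the projector that is the marginal of $W_r$ on $Z^nB^n$, and put $\beta=(1-\epsilon)^{-n}$. By \eqref{eq:match}, the marginals of these unnormalized vectors satisfy
\begin{equation}\label{eq:dom}
p\,(Y_p)_{S^n}\le\beta\tau\on,\qquad r\,(W_r)_{B^n}\le\beta\sigma\on,\qquad r\,(W_r)_{E^n}\le\beta\nu\on .
\end{equation}
For each quadruple $(p,r,v,u)$, define
\begin{gather*}
a=\frac p{\beta v},\qquad b=\frac{\beta u}r,\qquad \Lambda=\Pi'_uP_r\Pi'_u,\\
\psi=\sqrt a\,(\rho^{1/2})\on\Pi_vY_p,\qquad
\chi=\sqrt{r/\beta}\,(\rho_0^{1/2}\nu^{-1/2})\on W_r .
\end{gather*}
Let $\Omega$ be the marginal of $\psi$ on $Z^nA^nS^n$. The marginal of $Y_p$ on $Z^nS^n$ is a projector, so $\Omega_{Z^nS^n}\le a\,\bbI\otimes\rho\on$. The three bounds in \eqref{eq:dom} give, in order,
\[
\Omega_{S^n}\le\rho\on,\qquad \Tr_{Z^n}\Lambda\le b\,\bbI,\qquad \chi_{E^n}\le\rho_0\on .
\]
Thus \eqref{eq:flat} holds.

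Since $\frac12-\frac1q=\frac1{q'}-\frac12=\frac s2$ and $P_r\chi=\chi$, expanding the tensor power gives
\[
\langle W,L(y)Y\rangle^n=\sum_{p,r,v,u}\beta\,(ab)^{-s/2}\langle\chi,P_r\Pi'_uV\on\psi\rangle .
\]
Let $N(n)$ be a polynomial bounding the number of terms, and select a term of largest modulus. The marginal of $P_r\Pi'_uV\on\psi$ on $E^n$ is $x$. Therefore,
\[
\F(x,\rho_0\on)\ge\F(x,\chi_{E^n})\ge|\langle\chi,P_r\Pi'_uV\on\psi\rangle|
\ge(ab)^{s/2}\,\Gamma^n(1-\epsilon)^{2n}/N(n).
\]
Squaring proves \eqref{eq:flatfid}.\hfill$\square$

\section{Proof of Corollary~\ref{cor:sqrt}}\label{app:sqrt}
Let $\phi^\circ>0$ be feasible. Every channel output is supported on the support of $\phi^\circ_B$, so we may restrict $B$ to that subspace. Let $\phi^*$ maximize $\gamma(\phi)+H(\phi_B)$ over feasible states.

Consider moving from $\phi^*$ toward $\phi^\circ$. The concave function $\gamma$ decreases at most linearly. If $\phi^*_B$ were singular, the entropy would have directional derivative $+\infty$, contradicting optimality. Hence $\sigma=\phi^*_B$ is positive definite. The entropy is differentiable at $\sigma$, so $\phi^*$ also maximizes the concave function $\gamma(\phi)-\Tr\phi_B\ln\sigma$ over feasible states.

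The constraints are affine, and $\phi^\circ$ is a feasible point in the relative interior of the state space. Lagrange multipliers $X_S$ and $X_E$ therefore exist \cite[Theorem~28.2]{Rock}. By \eqref{eq:Psi}, the infimum in Lemma~\ref{lem:dual} is attained.

For the minimizing weight, the last two terms of \eqref{eq:Cs} are smooth at $s=0$. Theorem~\ref{thm:chain} then gives $C_s\le C+O(s)$. From \eqref{eq:fid} and \eqref{eq:finite},
\[
\ln\sM\le nC+O(ns)+\frac2s\ln\frac1\eta .
\]
Taking $s=n^{-1/2}$ completes the proof.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{Bash} B. A. Bash, D. Goeckel, and D. Towsley, ``Limits of reliable communication with low probability of detection on AWGN channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 31, 2013.
\bibitem{Bloch} M. R. Bloch, ``Covert communication over noisy channels: A resolvability perspective,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
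\bibitem{Wang} L. Wang, G. W. Wornell, and L. Zheng, ``Fundamental limits of communication with low probability of detection,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{Lee} S.-H. Lee, L. Wang, A. Khisti, and G. W. Wornell, ``Covert communication with channel-state information at the transmitter,'' \emph{IEEE Trans. Inf. Forensics Security}, vol. 13, 2018.
\bibitem{Keyless} H. ZivariFard, M. R. Bloch, and A. Nosratinia, ``Keyless covert communication via channel state information,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022.
\bibitem{ZCW} H. ZivariFard, R. A. Chou, and X. Wang, ``Covert communication and key generation over quantum state-dependent channels,'' arXiv:2511.17504.
\bibitem{ZWA} H. ZivariFard, X. Wang, and A. Ashikhmin, ``From classical to quantum channels: Achieving positive covert rates,'' arXiv:2609.36162.
\bibitem{Gagatsos} C. N. Gagatsos, M. S. Bullock, and B. A. Bash, ``Covert capacity of bosonic channels,'' arXiv:2002.06733.
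\bibitem{Zlotnick} E. Zlotnick, B. Bash, and U. Pereg, ``Entanglement-assisted covert communication via qubit depolarizing channels,'' arXiv:2305.05477.
\bibitem{GP} S. I. Gel'fand and M. S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol. 9, 1980.
\bibitem{TN} H. Tyagi and P. Narayan, ``The Gelfand-Pinsker channel: Strong converse and upper bound for the reliability function,'' in \emph{Proc. IEEE ISIT}, 2009.
\bibitem{Oohama} Y. Oohama, ``Strong converse exponent for state dependent channels with full state information at the sender,'' arXiv:1603.06344.
\bibitem{Dupuis} F. Dupuis, ``Coding for quantum channels with side information at the transmitter,'' arXiv:0805.3352; see also arXiv:1004.1641, Ch. 4.
\bibitem{Pereg} U. Pereg, ``Entanglement-assisted capacity of quantum channels with side information,'' arXiv:1909.09992.
\bibitem{AJW} A. Anshu, R. Jain, and N. A. Warsi, ``Building blocks for communication over noisy quantum networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019, arXiv:1702.01940.
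\bibitem{AJW2} A. Anshu, R. Jain, and N. A. Warsi, ``On the near-optimality of one-shot classical communication over quantum channels,'' arXiv:1804.09644.
\bibitem{GW} M. K. Gupta and M. M. Wilde, ``Multiplicativity of completely bounded $p$-norms implies a strong converse for entanglement-assisted capacity,'' \emph{Commun. Math. Phys.}, vol. 334, 2015.
\bibitem{CMW} T. Cooney, M. Mosonyi, and M. M. Wilde, ``Strong converse exponents for a quantum channel discrimination problem and quantum-feedback-assisted communication,'' \emph{Commun. Math. Phys.}, vol. 344, 2016.
\bibitem{LY} K. Li and Y. Yao, ``Strong converse exponent for entanglement-assisted communication,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024.
\bibitem{BCL} K. Ball, E. A. Carlen, and E. H. Lieb, ``Sharp uniform convexity and smoothness inequalities for trace norms,'' \emph{Invent. Math.}, vol. 115, 1994.
\bibitem{RW} R. Rochberg and G. Weiss, ``Derivatives of analytic families of Banach spaces,'' \emph{Ann. of Math.}, vol. 118, 1983.
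\bibitem{DJKR} I. Devetak, M. Junge, C. King, and M. B. Ruskai, ``Multiplicativity of completely bounded $p$-norms implies a new additivity result,'' \emph{Commun. Math. Phys.}, vol. 266, 2006.
\bibitem{CT} H.-C. Cheng and M. Tomamichel, ``No information transmission through quantum channels above capacity,'' arXiv:2609.08998.
\bibitem{BT} S. Beigi and M. Tomamichel, ``Strong converses for quantum channel capacities from blowing-up lemmata,'' arXiv:2609.11771.
\bibitem{CHT} H.-C. Cheng, C. Hirche, and M. Tomamichel, ``The exact strong converse exponent for private communication over quantum channels,'' arXiv:2609.38144.
\bibitem{GJL} M. Gao, Z. Ji, and C. Liu, ``Quantum channel Stein's lemma with an exponential strong converse,'' arXiv:2609.27196.
\bibitem{WY} J. Wang and Y. Yang, ``Continuity of regularized channel R\'enyi divergences,'' arXiv:2609.28635.
\bibitem{SS} L. Schmitt and D. Sutter, ``The regularized channel R\'enyi divergence is continuous,'' arXiv:2609.29885.
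\bibitem{FF} H. Fawzi and O. Fawzi, ``Defining quantum divergences via convex optimization,'' \emph{Quantum}, vol. 5, 2021.
\bibitem{GEAT} T. Metger, O. Fawzi, D. Sutter, and R. Renner, ``Generalised entropy accumulation,'' \emph{Commun. Math. Phys.}, vol. 405, 2024.
\bibitem{Beigi} S. Beigi, ``Sandwiched R\'enyi divergence satisfies data processing inequality,'' \emph{J. Math. Phys.}, vol. 54, 2013.
\bibitem{ADJ} A. Anshu, V. K. Devabathini, and R. Jain, ``Quantum communication using coherent rejection sampling,'' \emph{Phys. Rev. Lett.}, vol. 119, 2017.
\bibitem{AW} R. Ahlswede and A. Winter, ``Strong converse for identification via quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.
\bibitem{Tropp} J. A. Tropp, ``User-friendly tail bounds for sums of random matrices,'' \emph{Found. Comput. Math.}, vol. 12, 2012.
\bibitem{Winter} A. Winter, ``Tight uniform continuity bounds for quantum entropies,'' \emph{Commun. Math. Phys.}, vol. 347, 2016.
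\bibitem{Sion} M. Sion, ``On general minimax theorems,'' \emph{Pacific J. Math.}, vol. 8, 1958.
\bibitem{MO} M. Mosonyi and T. Ogawa, ``Strong converse exponent for classical-quantum channel coding,'' \emph{Commun. Math. Phys.}, vol. 355, 2017.
\bibitem{Rock} R. T. Rockafellar, \emph{Convex Analysis}. Princeton Univ. Press, 1970.
\end{thebibliography}
\end{document}
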